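\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[subsubsection]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sim}{sim}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathrm K}
\newcommand{\U}{\mathrm U}
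\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\bas}{\mathrm{bas}}

\begin{document}

\title[Counting components of the basic locus]{Counting components of the basic locus of unitary Shimura varieties with lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Terakado and Yu for the number of irreducible components of the basic locus, and for the number of points of the zero-dimensional Ekedahl--Oort stratum, of a $\GU(r,s)$-Shimura variety modulo an unramified prime $p>2$. It covers all signatures, all imaginary quadratic fields and all unimodular lattices. The components and their stabilizers are constructed directly, and the local factors at ramified primes, including $2$, come from one step of Gaussian elimination.
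\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraic closure of $\F_p$. Eichler and Deuring found that the supersingular elliptic curves over $k$, each weighted by the inverse of its number of automorphisms, add up to $(p-1)/24$. There are similar formulas for the superspecial points of Siegel modular varieties \cite{Ek} and for the components of their supersingular loci \cite{Yu}.

This paper concerns the unitary analogue. Let $\Lambda$ be a unimodular Hermitian lattice of rank $n$ and signature $(r,s)$ over the ring of integers of an imaginary quadratic field $E$, and put $\G=\GU(\Lambda)$. Fix a prime $p>2$ unramified in $E$ and an integer $N\ge3$ prime to $p$. Let $\K^p(N)\subset\G(\widehat\Z^p)$ be the principal congruence subgroup of level $N$, let $\K=\G(\Z_p)\K^p(N)$, and let $\M_\K$ be the corresponding moduli space over $k$. Terakado and Yu \cite[Theorem 6.3.1]{TY} determined
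\begin{itemize}
\item[(i)] the number of irreducible components of the basic locus $\M_\K^{\bas}$, and
\item[(ii)] the number of points of the zero-dimensional Ekedahl--Oort (EO) stratum $\M_\K^e$.
\end{itemize}
Our goal is a simpler proof of this result, which is stated in full as Theorem~\ref{main}.

The proof in \cite{TY} combines several general theories. The orbits of components are counted by the Chen--Zhu conjecture, proved by Zhou--Zhu \cite{ZZ} and Nie \cite{Nie2} after work of Xiao--Zhu \cite{XZ} and Hamacher--Viehmann \cite{HV}. The stabilizers come from the theorem of He--Zhou--Zhu \cite{HZZ}. The local densities come from the smooth models of Gan--Yu \cite{GY} and Cho \cite{Cho}, and the similitude factors from a case-by-case construction of matrices. We use none of these, and no result of \cite{TY}.

Besides foundational facts on the moduli space and on parahoric subgroups, we quote four older theorems: Rapoport--Zink uniformization, Jacobowitz's classification of Hermitian lattices, the value of the Tamagawa number, and, for split $p$ only, Oort's deformation to $a$-number at most one. Each is stated where it is needed. The first three are also used in \cite{TY}.

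The sections, and the sources of their ideas, are as follows. Section~\ref{sec:vol} computes local volumes. At a ramified prime we use Siegel's principle that the volume of $\U(\Lambda_\ell)$ is inversely proportional to the probability that a random Hermitian matrix is a Gram matrix of $\Lambda_\ell$; compare \cite{Kov} for symmetric matrices. We find this probability by adding a sign to the recursion with which MacWilliams \cite{Mac} counted symmetric matrices over finite fields.

Section~\ref{sec:bas} turns (i) and (ii) into questions about a variety $X$ of lattices, following Vollaard \cite{Vo} for inert $p$, and identifies the stratum $\M_\K^e$.

Section~\ref{sec:irr} finds the components of $X$. For split $p$ the result and the method are Viehmann's \cite[Theorem B]{Vi}, and we give a short form of her argument for isoclinic isocrystals. For inert $p$ we index the components by words in two letters. Their stabilizers are found by joining a base point to its simple reflections along lines and Fermat curves. The closest earlier work is \cite{XZ}, which covers even $rs$; from it we take the idea of comparing semi-infinite orbits with a smallest Schubert cell. Semi-infinite orbits are also used in \cite{HV}, and stabilizers are studied through simple reflections in \cite{Nie1}. Much finer descriptions are known in signatures $(1,n-1)$ and $(2,n-2)$ \cite{VoW,HP,FHI}.

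Section~\ref{sec:mass} multiplies the local volumes and proves the main theorem.

\section{Volumes of local unitary groups}\label{sec:vol}

Let $d_E$ be the discriminant of $E$, let $w$ be the number of its prime divisors, and let $\chi$ be the Dirichlet character of $E$. The symbol $\chi^j$ means $\chi$ for odd $j$ and the constant function $1$ for even $j$. For a prime $\ell$ put
\[
\beta_\ell=\prod_{j=1}^n\bigl(1-\chi^j(\ell)\ell^{-j}\bigr).
\]

\subsection{Haar measures}
\subsubsection{}\label{measure}
Let $v$ be a place of $\Q$. A non-degenerate symmetric bilinear form on a $\Q_v$-vector space defines a Haar measure: the box spanned by a basis with Gram determinant $\delta$ has volume $|\delta|_v^{1/2}$.

Let $\cA$ be a central simple $E_v$-algebra of degree $n$ with an involution $*$ of the second kind. We give $\cA^\pm=\{x\mid x^*=\pm x\}$ the measures defined by $\trd(xy)$. The unitary group $\{g\mid g^*g=1\}$ has Lie algebra $\cA^-$, so it inherits a Haar measure, written $\vol$. For the compact real group, the fibrations $\U(j)/\U(j-1)=S^{2j-1}$ give
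\begin{equation}\label{eq:inf}
\vol\U(n)=\prod_{j=1}^n2^{j-1}\frac{2\pi^j}{(j-1)!}=\prod_{j=1}^n\frac{(2\pi)^j}{(j-1)!}.
\end{equation}

\subsubsection{}
Let $\ell\nmid d_E$, and let $P$ be a parahoric subgroup of the unitary group over $\Q_\ell$, with reductive quotient $\overline P$. Writing $|\cdot|'$ for the prime-to-$\ell$ part of the order, set
\begin{equation}\label{eq:lambda}
\lambda(P)=\frac{\prod_{j=1}^n(\ell^j-\chi(\ell)^j)}{|\overline P(\F_\ell)|'}.
\end{equation}
Recall that $|\U_t(\F_\ell)|'=\prod_{j\le t}(\ell^j-(-1)^j)$ and $|\GL_t(\F_q)|'=\prod_{j\le t}(q^j-1)$ for $q$ a power of $\ell$. In particular $\lambda(\U(\Lambda_\ell))=1$. The next lemma is well known; compare \cite{GHY}.

\begin{lemma}\label{unram}
We have $\vol P=\beta_\ell/\lambda(P)$.
\end{lemma}
\begin{proof}
Let $d=\dim\overline P$. After an unramified base change, the Lie algebra of the smooth model of $P$ is a hereditary order in $\Mat_n$. The Gram determinant of the trace form on this order has valuation $n^2-d$. By smoothness,
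\[
\vol P=\ell^{-(n^2-d)/2}\,\ell^{-d}\,|\overline P(\F_\ell)|.
\]
Since $\overline P$ has absolute rank $n$, the $\ell$-part of $|\overline P(\F_\ell)|$ is $\ell^{(d-n)/2}$. Hence $\vol P=\ell^{-n(n+1)/2}|\overline P(\F_\ell)|'$.
\end{proof}

\subsection{Unimodular lattices at ramified primes}
\subsubsection{}
Let $\ell\mid d_E$, let $O=O_{E_\ell}$, and let $d_\ell$ be the $\ell$-part of $|d_E|$. Thus $d_\ell=\ell$ for odd $\ell$, and $d_2\in\{4,8\}$. The norms from $O^\times$ form the kernel of a quadratic character $\eta$ of $\Z_\ell^\times$ of conductor $d_\ell$.

Let $\cH_n$ be the group of Hermitian $n\times n$ matrices over $O$, with its probability measure, and let $\cH_n^\times$ be the set of unimodular ones. For $\ell=2$, a matrix $T\in\cH_n^\times$ is \emph{subnormal} if all its values $\bar x^tTx$ are even. As $\Tr(O)=2\Z_2$, this means that its diagonal entries are even. In all other cases $T$ is \emph{normal}. A subnormal matrix is alternating modulo the maximal ideal, so its size is even.

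Jacobowitz's classification \cite[\S8 and Proposition 10.4]{Ja} says that two matrices in $\cH_n^\times$ define isometric lattices if and only if they have the same $\eta(\det T)$ and are both normal or both subnormal. Comparing $T$ with $cT$ for $c\in\Z_\ell^\times$, we get
\begin{equation}\label{eq:sim}
\Sim\G(\Z_\ell)=\{c\in\Z_\ell^\times\mid\eta(c)^n=1\},
\end{equation}
where $\Sim$ is the similitude character.

For odd $n$ put $\kappa_\ell=1$. For even $n$ put $e(T)=\eta((-1)^{n/2}\det T)$, let $e_\ell=\pm1$ be its value on a Gram matrix of $\Lambda_\ell$, and put
\begin{equation}\label{eq:kappa}
\kappa_\ell=\begin{cases}
\ell^{n/2}+e_\ell&\text{if $\ell$ is odd};\\
2^n-1&\text{if $d_\ell=4$ and $\Lambda_2$ is normal};\\
2&\text{if $d_\ell=4$ and $\Lambda_2$ is subnormal};\\
2^{n/2}(2^n-1)&\text{if $d_\ell=8$ and $\Lambda_2$ is normal};\\
2^{n/2}+e_\ell&\text{if $d_\ell=8$ and $\Lambda_2$ is subnormal}.
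\end{cases}
\end{equation}

\begin{lemma}\label{prob}
The set $\cH_n^\times$ has measure $u_n=\prod_{j\le n,\ j\text{ odd}}(1-\ell^{-j})$. The proportion $\gamma_\ell$ of Gram matrices of $\Lambda_\ell$ in $\cH_n^\times$ is $\frac12$ for odd $n$, and $\frac12d_\ell^{-n/2}\kappa_\ell$ for even $n$.
\end{lemma}
\begin{proof}
Let $T=(t_{ij})\in\cH_n$ be random. It can be unimodular only in two cases.
\begin{itemize}
\item[(a)] The entry $t_{11}$ is a unit. Put $B=(t_{11})$.
\item[(b)] The entry $t_{11}$ is not a unit, but some $t_{1j}$ is. Take the least such $j$, and let $B$ be the principal submatrix on $\{1,j\}$.
\end{itemize}
In both cases $B$ is unimodular and $T$ is equivalent to $B\oplus T'$, where $T'$ is the Schur complement. Once the rows meeting $B$ are fixed, $T'$ is a translate of the remaining principal submatrix. So $T'$ is uniformly distributed and independent of $B$. This gives
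\[
u_n=(1-\ell^{-1})u_{n-1}+\ell^{-1}(1-\ell^{1-n})u_{n-2},
\]
and the formula for $u_n$ follows by induction. If $n$ is odd, multiplication by a unit that is not a norm exchanges the two classes in $\cH_n^\times$, so $\gamma_\ell=\frac12$.

Let $n$ be even, and condition on $T\in\cH_n^\times$. In case (a) the sign $e(T)$ has mean zero, because $\eta(t_{11})$ does. Case (b) has probability $1/\ell$, since $u_n=(1-\ell^{1-n})u_{n-2}$. In that case
\[
e(T)=\eta(1-xy)\,e(T'),\qquad x=t_{11},\quad y=t_{jj}/(t_{1j}\bar t_{1j}),
\]
where $x\in\ell\Z_\ell$, $y\in\Z_\ell$ and $T'\in\cH_{n-2}^\times$ are uniform and independent. For odd $\ell$ we have $\eta(1-xy)=1$. So $e$ has mean $\ell^{-n/2}$, and $\gamma_\ell=\frac12(1+e_\ell\ell^{-n/2})$.

Let $\ell=2$. Then $T$ is subnormal exactly when (b) holds, $y$ is even and $T'$ is subnormal. By induction this has probability $2^{-n}$. For odd $y$ the unit $1-xy$ is uniform, so $\eta(1-xy)$ has mean zero. For even $y$ its mean is $c=1$ if $d_2=4$ and $c=\frac12$ if $d_2=8$. By induction, $e$ has mean $0$ on the normal matrices and mean $c^{n/2}$ on the subnormal ones. Thus $\gamma_2=\frac12(1-2^{-n})$ if $\Lambda_2$ is normal, and $\gamma_2=2^{-n-1}(1+e_2c^{n/2})$ if it is subnormal. In the latter case $e_2=1$ when $d_2=4$, as every factor $\eta(1-xy)$ is then $1$. These values agree with \eqref{eq:kappa}.
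\end{proof}

\begin{prop}\label{ram}
We have $\vol\U(\Lambda_\ell)=d_\ell^{-n(n+1)/4}\beta_\ell/\gamma_\ell$.
\end{prop}
\begin{proof}
Let $T_0$ be a Gram matrix of $\Lambda_\ell$, and take $\cA=\Mat_n(E_\ell)$ with $x^*=T_0^{-1}\bar x^tT_0$. Give $\cA$ the measure defined by $\Tr_{E/\Q}\tr(xy)$. It is $|2|_\ell^{n^2}$ times the product measure on $\cA^-\oplus\cA^+$. Hence it is compatible with the exact sequence $0\to\cA^-\to\cA\to\cA^+\to0$ given by $x\mapsto x+x^*$, the differential at $1$ of $g\mapsto g^*g$. The group $\GL_n(O)$ preserves the measures on $\cA$ and $\cA^+$, so
\[
\vol\GL_n(O)=\vol\U(\Lambda_\ell)\cdot\vol\{g^*g\mid g\in\GL_n(O)\}.
\]
The left side is $d_\ell^{-n^2/2}\prod_{j\le n}(1-\ell^{-j})=d_\ell^{-n^2/2}u_n\beta_\ell$. The last factor is $\gamma_\ell u_n\vol(T_0^{-1}\cH_n)$. The form $\tr(xy)$ on $\cH_n$ has Gram determinant $d_\ell^{n(n-1)/2}$ up to a unit, and $x\mapsto T_0^{-1}xT_0^{-1}$ is an automorphism of $\cH_n$. Therefore $\vol(T_0^{-1}\cH_n)=d_\ell^{-n(n-1)/4}$, and the claim follows.
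\end{proof}

\section{The basic locus and its lattices}\label{sec:bas}

\subsection{Moduli spaces and uniformization}
\subsubsection{}
The smooth $k$-scheme $\M_\K$ classifies tuples $(A,\iota,\lambda,\bar\eta)$ consisting of an abelian scheme of dimension $n$, an $O_E$-action of signature $(r,s)$, a compatible principal polarization, and a $\K^p(N)$-level structure modelled on $\Lambda$ \cite{Ko92}. A point is \emph{basic} if $A$ is supersingular ($p$ inert), or if the two factors of $A[p^\infty]$ are isoclinic ($p$ split). The EO strata are the loci where the isomorphism class of $(A,\iota,\lambda)[p]$ is constant. The basic locus $\M_\K^\bas$ is closed and non-empty, and exactly one EO stratum $\M_\K^e$ has dimension zero \cite{VW}.

\subsubsection{}\label{unif}
Put $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$. Fix a basic point, with polarized Dieudonn\'e module $(\D,\sF,\sV,\langle\,,\rangle)$. Let $J$ be the group of $E$-linear similitudes of the isocrystal $\D[1/p]$, and let $\cN$ be the reduced Rapoport--Zink space. The algebra $\mathrm{End}^0_E(A)$ is central simple of degree $n$ over $E$. Let $I$ be its similitude group for the Rosati involution. A superscript $1$ denotes the kernel of $\Sim$.

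The uniformization theorem \cite[Theorem 6.30]{RZ} says that $I^1(\R)=\U(n)$, $I(\Q_p)=J$, $I(\A_f^p)=\G(\A_f^p)$, and
\begin{equation}\label{eq:RZ}
\M_\K^\bas\simeq I(\Q)\backslash\cN\times\G(\A_f^p)/\K^p(N).
\end{equation}
Only one isogeny class occurs because $\G$ satisfies the Hasse principle \cite[\S7]{Ko92}. For compact $\K_p\subset J$, every conjugate of $\K_p\K^p(N)$ meets $I(\Q)$ in a finite group, which is trivial as $N\ge3$. So $I(\Q)$ acts freely in \eqref{eq:RZ} and the quotient map is \'etale. In particular, irreducible components of the quotient correspond to orbits of irreducible components.

\subsubsection{}
The two embeddings $O_E\to W$ split $\D[1/p]$ into isotropic subspaces $\cV\oplus\cV'$ of dimension $n$. We have $\cN=\coprod_{i\in\Z}\cN_i$, where the points of $\cN_i$ are lattices $M\oplus p^iM^\perp$, with $M\subset\cV$ a lattice and $M^\perp\subset\cV'$ its dual. Put $\Phi M=\cV\cap\sF(M\oplus M^\perp)$. After exchanging $r$ and $s$ if necessary, which does not affect Theorem~\ref{main}, the points of $\cN_0$ form the set
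\[
X=\{M\subset\cV\mid pM\subset\Phi M\subset M,\ \dim_kM/\Phi M=r\}.
\]
The perfection of $\cN_0$ is $X$ with its structure as a closed subscheme of the Witt vector affine Grassmannian \cite[Proposition 3.11]{Zhu}, \cite{BS}. Perfection does not change the topology, and we omit it from the language.

Extend $g\in\GL(\cV)$ to an isometry of $\cV\oplus\cV'$ and put $\theta(g)=\sF g\sF^{-1}|_{\cV}$. Then $\Phi(gM)=\theta(g)\Phi M$ and $J^1=\GL(\cV)^\theta$.

\subsection{Minimal lattices}
\subsubsection{}\label{min:inert}
Let $p$ be inert. Put $\tau=p^{-1}\sF^2$ and $\{x,y\}=\zeta p^{-1}\langle x,\sF y\rangle$ on $\cV$, where $\zeta$ is a unit with $\zeta^\sigma=-\zeta$. Then $C=\cV^\tau$ is a Hermitian space over $E_p$ with $C\otimes_{E_p}L=\cV$, and $J=\GU(C)$. Moreover $\Phi M$ is the dual lattice
\[
M^\vee=\{x\in\cV\mid\{x,M\}\subset W\}.
\]
For every lattice $M$, the relative length of $M$ and $M^\vee$ has the parity of $v_p(\det C)$. As $X$ is not empty, $C$ has a basis with Gram matrix $\mathrm{diag}(1_s,p^{-1}1_r)$.

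Call $M\in X$ \emph{minimal} if $\tau M=M$. Such an $M$ comes from a lattice in $C$. That lattice has an orthogonal basis \cite[\S7]{Ja}, and hence a basis with the Gram matrix just written. So the minimal lattices form one $J^1$-orbit, whose stabilizer is a parahoric subgroup $P^e$ with $\overline{P^e}=\U_r\times\U_s$.

\subsubsection{}\label{min:split}
Let $p$ be split. Then $\Phi M=\sF M$, and $\cV$ is isoclinic of slope $r/n$. Put $m=\gcd(r,s)$ and $(r',s',n')=(r,s,n)/m$. Choose integers with $ar'+bs'=1$, and set
\[
\tau=p^{-r'}\sF^{n'},\qquad\Pi=\sF^a\sV^b.
\]
Up to powers of $\tau$, the operators $\sF,\sV,p$ equal $\Pi^{r'},\Pi^{s'},\Pi^{n'}$.

Call a lattice $M$ \emph{minimal} if $\tau M=M$ and $\Pi M\subset M$; it then lies in $X$. The space $\cV^\tau$ has dimension $m$ over the division algebra $\Delta=\Q_{p^{n'}}[\Pi]$, and minimal lattices correspond to its $O_\Delta$-lattices. So they form one $J^1$-orbit, with parahoric stabilizer $P^e\simeq\GL_m(O_\Delta^{\rm op})$ and $\overline{P^e}(\F_p)=\GL_m(\F_{p^{n'}})$.

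\subsubsection{}
For a parahoric subgroup $P\subset J^1$, define the class number
\[
h(P)=\bigl|I(\Q)\backslash I(\A_f)/O_{E_p}^\times P\,\K^p(N)\bigr|.
\]
The same definition applies to any open compact subgroup of $J^1$.

\begin{prop}\label{reduce}
Let $P_Z\subset J^1$ denote the stabilizer of $Z\in\Irr(X)$. Then
\[
|\Irr(\M_\K^\bas)|=\sum_{Z\in J^1\backslash\Irr(X)}h(P_Z),\qquad|\M_\K^e(k)|=h(P^e).
\]
\end{prop}
\begin{proof}
The group $J$ permutes the non-empty $\cN_i$ transitively. For split $p$, scalars in $E_p^\times$ suffice. For inert $p$, the parity remark in \S\ref{min:inert} shows that $\cN_i$ is empty unless $ni$ is even, and in that case $C$ has a similitude with factor $p^i$. The stabilizer of $\cN_0$ is $O_{E_p}^\times J^1$, since every unit is a norm, and $O_{E_p}^\times$ acts trivially. Now \eqref{eq:RZ} gives the first formula. It also shows that the $J$-translates of minimal lattices map onto a set $\Sigma\subset\M_\K(k)$ with $h(P^e)$ elements. As $\Sigma$ is finite and non-empty, it remains to show that it is a union of EO strata.

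For inert $p$, the set $\Sigma$ is defined by the condition that $\sF$ and $\sV$ have the same image on the Dieudonn\'e module. This can be read modulo $p$.

For split $p$ we need the isoclinic case of the theorem of \cite{Oo05}, which has a short proof. Let $M_0$ be minimal, and let $M$ be the Dieudonn\'e module of any $p$-divisible group with $M/pM\simeq M_0/pM_0$. For $0\le i\le n'$ let $M^i\subset M$ be the preimage of $\Pi^iM_0/pM_0$, and extend by $M^{i+n'}=pM^i$. For $0\le i\le s'$ we have $M^i\supset\sV M$, so $\sF M^i\supset pM$, and reduction modulo $p$ gives $\sF M^i=M^{i+r'}$. Likewise $\sV M^i=M^{i+s'}$ for $0\le i\le r'$, that is, $\sF M^{i+s'}=M^{i+n'}$. Hence $\sF M^i=M^{i+r'}$ for all $i$. It follows that $\tau M=M$ and $\Pi M=M^1$, so $M$ is isoclinic and minimal.
\end{proof}

\section{Irreducible components of the variety of lattices}\label{sec:irr}

A subset $Z\subset X$ is \emph{bounded} if its members lie between two fixed lattices. The $J^1$-translates of a bounded set form a locally finite family. Indeed, an open subgroup fixes $Z$ pointwise, and the elements $g$ for which $gZ$ meets a given bounded set lie in a compact set.

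\subsection{The split case}

\begin{prop}[Viehmann]\label{split}
If $p$ is split, then $\Irr(X)\simeq J^1/P^e$.
\end{prop}
\begin{proof}
If $rs=0$, every point of $X$ is minimal and $X$ is discrete. Assume $rs>0$. Oort's theorem (\cite[Proposition 2.8]{Oo01}, based on \cite{dJO}) says that every $p$-divisible group over $k$ has a deformation with constant Newton polygon whose generic fiber has $a$-number at most one. By Serre--Tate theory, deforming a point of $\M_\K$ amounts to deforming one factor of $A[p^\infty]$. So the open locus where $\dim M/(\sF M+\sV M)=1$ is dense in $\M_\K^\bas$, and hence in $X$. By Nakayama's lemma it consists of the lattices of the form $M_x=W[\sF,\sV]x$.

For a minimal lattice $M_0$, let $M_0^\circ\subset M_0$ be the non-empty open set of those $x$ for which $x,\tau x,\dots,\tau^{m-1}x$ is a basis of $M_0/\Pi M_0$. For such $x$ the vectors
\begin{equation}\label{eq:basis}
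p^{-\lfloor jr'/n'\rfloor}\sF^jx\qquad(-r\le j<s)
\end{equation}
form a basis of $M_0$, because for $0\le i<n'$ those with $jr'\equiv i\bmod n'$ give a basis of $\Pi^iM_0/\Pi^{i+1}M_0$. Thus $M_x\in X$, and $M_0$ is the smallest minimal lattice containing it. Conversely, let $M_x\in X$, and let $M_0$ be the smallest minimal lattice containing it. Then $\Pi M_0+\sum_jW\tau^jx$ is minimal and contains $M_x$. So it equals $M_0$, which means that $x\in M_0^\circ$.

The cyclic modules $M_x/\sV M_x$ and $M_x/\sF M_x$ have dimensions $s$ and $r$. Hence $M_x$ has the basis
\[
\sV^rx,\dots,\sV x,\ x,\ \sF x,\dots,\sF^{s-1}x.
\]
It differs from \eqref{eq:basis} by powers of $p$ that do not depend on $x$. Therefore $x\mapsto M_x$ is a morphism on $M_0^\circ$, taken modulo a high power of $p$, and its image is irreducible, constructible and bounded. As $M_0$ varies, these images are disjoint $J^1$-translates of each other, and their union is dense. By local finiteness their closures are the irreducible components of $X$, each occurring once.
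\end{proof}

\subsection{The inert case}
\subsubsection{}
Let $p$ be inert, and put $h=\lfloor r/2\rfloor+\lfloor s/2\rfloor$. Call an index $i$ \emph{middle} if $h<i\le n-h$. There are at most two middle indices, and two exactly when $rs$ is odd. Put $i^*=i$ for middle $i$ and $i^*=n+1-i$ otherwise. Write $i\prec j$ if $i<j$ and the two indices are not both middle.

By \S\ref{min:inert}, $C$ has a basis $e_1,\dots,e_n$ with $\{e_i,e_j\}=0$ for $j\ne i^*$ and $\{e_i,e_{i^*}\}=1$, except that $\{e_{h+1},e_{h+1}\}=p^{-1}$ when $r$ is odd. Let $\cB\subset\GL(\cV)$ be the block upper triangular group in which the middle indices form one block and all other blocks have size one. Let $R$ be its unipotent radical and $\cB^-$ the opposite group. These groups are $\theta$-stable. The middle vectors span an anisotropic space, so $\cB\cap J^1$ is a minimal parabolic subgroup of $J^1$.

Let $\Omega$ be the set of words $\omega\in\{0,1\}^n$ with $\omega_{i^*}=\omega_i$ and $\sum\omega_i=r$, and with $\omega_{h+1}=1$ if $r$ is odd. A word is determined by its first $h$ letters, so
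\begin{equation}\label{eq:Omega}
|\Omega|=\binom{h}{\lfloor r/2\rfloor}.
\end{equation}
Given $\omega$, put $x_i=p^{-\omega_i}e_i$ for $i\le h$ and $x_i=e_i$ otherwise. Then $\{x_i,x_{i^*}\}=p^{-\omega_i}$, and
\[
M_\omega=\bigoplus Wx_i\in X,\qquad M_\omega^\vee=\bigoplus Wp^{\omega_i}x_i.
\]

\begin{lemma}\label{type}
For every $M\in X$ there are $\omega\in\Omega$, $u\in R$ and a diagonal $t\in J^1$ with $(M,M^\vee)=tu\,(M_\omega,M_\omega^\vee)$. The word $\omega$, called the \emph{type} of $M$, depends only on the $(\cB\cap J^1)$-orbit of $M$.
\end{lemma}
\begin{proof}
Let $\gr M$ be the graded lattice of $M$ for the flag stabilized by $\cB$, placed in $\cV$ by means of the basis. Choose a homogeneous basis $v_i$ of $\gr M$ and $a_i\in\{0,1\}$ such that the $p^{a_i}v_i$ form a basis of $\gr(M^\vee)$. Lift $v_i$ to $M^\vee$ if $a_i=0$, and to $M$ if $a_i=1$. This defines $u\in R$ with $(M,M^\vee)=u(\gr M,\gr(M^\vee))$. We also have $M^\vee=\theta(u)(\gr M)^\vee$ with $\theta(u)\in R$. Hence $\gr(M^\vee)=(\gr M)^\vee$, and $\gr M\in X$.

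We claim that the middle part $M'$ of $\gr M$ is the lattice $M_1$ spanned by the middle $e_i$. This is clear in rank at most one. In rank two, $M'/M'^\vee$ has odd length, hence length one. So $M'$ has the same volume as $M_1$, and duality moves it to a neighbor in the tree of $\mathrm{PGL}_2(L)$. Duality inverts the edge $\{M_1,M_1^\vee\}$, so it moves every vertex off this edge by at least three. Comparing volumes gives $M'=M_1$.

For $i\le h$, let $p^ae_i$ and $p^be_{i^*}$ generate the corresponding parts of $\gr M$. The condition $\gr M\in X$ gives $\omega_i:=-a-b\in\{0,1\}$. Thus $\gr M=tM_\omega$ for a diagonal $t\in J^1$, which normalizes $R$. Finally, $\omega_i$ is the length of the $i$-th part of $\gr M/\gr(M^\vee)$, and $\cB\cap J^1$ preserves these lengths.
\end{proof}

\subsubsection{}
Fix $\omega$, write $M=M_\omega$, and take matrices in the basis $x_i$. We now define the group that will stabilize the component attached to $\omega$. Let $c_i\in\frac12\Z$ be given by $c_{i^*}=-c_i$ and
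\[
c_h=\begin{cases}\frac12&\text{if $\omega_j\ne\omega_h$ for some middle $j$},\\0&\text{otherwise},\end{cases}
\qquad c_i=c_{i+1}+\tfrac12|\omega_i-\omega_{i+1}|\quad(i<h).
\]
(If $h=0$, all $c_i$ vanish.) Put $y_i=c_i-\omega_i/2$, so that $y_i+y_{i^*}=-\omega_i$. The triangle inequality gives $c_i-c_j\ge\frac12|\omega_i-\omega_j|$ for $i\prec j$, that is,
\begin{equation}\label{eq:y}
y_i-y_j\ge\max(0,\omega_j-\omega_i)\qquad(i\prec j).
\end{equation}
Equality holds for the pairs $(i,i+1)$ and $((i+1)^*,i^*)$ with $i<h$. By construction the $y_i$ are all congruent modulo $\Z$, except for one middle index when $rs$ is odd.

The lattice $\cL=\bigoplus Wp^{\lceil-y_i\rceil}x_i$ has dual $\cL^\vee=\bigoplus Wp^{\lfloor-y_i\rfloor}x_i$. Their common stabilizer $Q$ is $\theta$-stable, and it is the unit group of the order
\[
\{g\mid v_p(g_{ij})\ge y_j-y_i\text{ for all }i,j\}.
\]
The space $\cL^\vee/\cL$ has dimension $0$ or $n$ if $rs$ is even, and $1$ or $n-1$ if $rs$ is odd. So $P_\omega=Q^\theta$ is a parahoric and maximal compact subgroup of $J^1$, with
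\begin{equation}\label{eq:Pbar}
\overline{P_\omega}=\U_n\quad(rs\text{ even}),\qquad\overline{P_\omega}=\U_{n-1}\times\U_1\quad(rs\text{ odd}).
\end{equation}

The Weyl group of $J^1$ consists of the permutations $\varsigma$ that commute with $*$ and fix the middle indices. It embeds in $P_\omega$ by $x_i\mapsto p^{y_i-y_{\varsigma(i)}}x_{\varsigma(i)}$, so $P_\omega$ is special. By \cite[3.1.1 and 3.3.2]{Ti}, we have $J^1=(\cB\cap J^1)P_\omega$, and $P_\omega$ is generated by $P_\omega\cap\cB^-$ and the simple reflections $\varsigma_1,\dots,\varsigma_h$. Here $\varsigma_i$ exchanges $i,i^*$ with $i+1,(i+1)^*$ for $i<h$, and $\varsigma_h$ exchanges $h$ with $h^*$.

\subsubsection{}
For a $\theta$-stable subgroup $H\subset\GL(\cV)$ put
\[
Y(H)=\{M'\mid(M',M'^\vee)\in H\cdot(M,M^\vee)\}\subset X.
\]
This set contains $M$, is stable under $H^\theta$, and grows with $H$. Let $z\in J^1$ be the diagonal matrix with entries $p^{-h},\dots,p^{-1}$, then $1$ at the middle indices, then $p,\dots,p^h$. The groups $R_\nu=z^\nu(R\cap Q)z^{-\nu}$, for $\nu\ge0$, are $\theta$-stable and increase to $R$. The next lemma is the argument of Deligne and Lusztig \cite{DL}.

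\begin{lemma}\label{lang}
Let $H$ be $Q$ or some $R_\nu$. Then $Y(H)$ is locally closed, and its irreducible components are disjoint and permuted transitively by $H^\theta$. For $H=R_\nu$ they have dimension $\lfloor rs/2\rfloor$.
\end{lemma}
\begin{proof}
The group $H$ and the stabilizers $H_M$, $H_{M^\vee}$ are given by lower bounds on valuations of entries, together with invertibility, so they are connected. Divide by a deep congruence subgroup that is normal, connected and $\theta$-stable. They become algebraic groups over $k$, and $\theta$ becomes a Frobenius map of $H$. By Lang's theorem its fixed points lift to the original group.

Since $(gM)^\vee=\theta(g)M^\vee$, the preimage of $Y(H)$ under $H\to H/H_M$ is
\[
\{g\in H\mid g^{-1}\theta(g)\in H_MH_{M^\vee}\}.
\]
This is a finite \'etale $H^\theta$-torsor over the smooth, irreducible, locally closed set $H_MH_{M^\vee}$. The first assertion follows, and $\dim Y(H)=\dim H_{M^\vee}/(H_M\cap H_{M^\vee})$.

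In $R$, the stabilizers of $M$ and $M^\vee$ are given by $v_p(g_{ij})\ge0$ and by $v_p(g_{ij})\ge\omega_i-\omega_j$. Both lie in $R_0$ by \eqref{eq:y}. So for every $\nu$ the dimension is the number of pairs $i\prec j$ with $(\omega_i,\omega_j)=(0,1)$. There are $rs$ pairs $(i,j)$ with these letters. One of them consists of two middle indices if $rs$ is odd, and $*$ reverses the order of all the others. The number is therefore $\lfloor rs/2\rfloor$.
\end{proof}

Let $Z_\omega$ be the closure of the component of $Y(R_0)$ through $M_\omega$.

\begin{prop}\label{inert}
The sets $Z_\omega$, for $\omega\in\Omega$, form a system of representatives of $J^1\backslash\Irr(X)$. The stabilizer of $Z_\omega$ is $P_\omega$.
\end{prop}
\begin{proof}
\emph{Components.} The component of $Y(R_\nu)$ through $M_\omega$ contains that of $Y(R_0)$ and has the same dimension, so its closure is $Z_\omega$. By Lemmas~\ref{type} and~\ref{lang}, the $J^1$-translates of the $Z_\omega$ cover $X$. They form a locally finite family of irreducible closed sets of equal dimension. Hence they are the irreducible components of $X$.

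\emph{Stabilizers.} Let $Y^0$ be the component of $Y(Q)$ through $M=M_\omega$. Its closure is irreducible and contains $Z_\omega$, so it equals $Z_\omega$. The stabilizer of the bounded set $Z_\omega$ is compact, and $P_\omega$ is maximal compact. So it suffices to show that each generator $g$ of $P_\omega$ preserves $Y^0$. As the components of $Y(Q)$ are disjoint, we need only join $M$ to $gM$ by a connected subset of $Y(Q)$.

(a) The elements of $Q\cap\cB^-$ have integral entries, by \eqref{eq:y} and because the middle $y_i$ differ by at most $\frac12$. So they fix $M$.

(b) Let $i<h$. Let $H\simeq\GL_2(W)\times\GL_2(W)$ be the subgroup of $Q$ that preserves the planes $\langle x_i,x_{i+1}\rangle$ and $\langle x_{(i+1)^*},x_{i^*}\rangle$ and fixes the other basis vectors. It contains $\varsigma_i$, and $\theta$ exchanges its two factors. By the equality cases of \eqref{eq:y}, either $y_i=y_{i+1}$ or $y_{(i+1)^*}=y_{i^*}$. So one factor fixes $M$, and then the other fixes $M^\vee$. Thus $H=H_MH_{M^\vee}$, and $Y(H)$ is the whole orbit $HM$. It is connected and contains $\varsigma_iM$.

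(c) If $c_h=0$, then $\varsigma_h$ fixes $M$. Otherwise take the middle index $j$ with $\omega_j\ne\omega_h$. The triple $(y_h,y_j,y_{h^*})$ is $(0,0,-1)$ if $\omega_h=1$, and $(\frac12,-\frac12,-\frac12)$ if $\omega_h=0$. Let $\cV_3=\langle x_h,x_j,x_{h^*}\rangle$ and $\cL_3=\cL\cap\cV_3$, and let $H=\GL(\cL_3)\subset Q$ fix the other basis vectors. It is $\theta$-stable and contains $\varsigma_h$. Up to homothety, $M\cap\cV_3$ and $M^\vee\cap\cV_3$ lie between $p\cL_3$ and $\cL_3$. They define, in some order, a point and a line through it in $\mathbb P(\cL_3/p\cL_3)$. Since $H$ is transitive on such flags, $Y(H)$ is the locus in the projective plane $HM$ of elements incident with their own polars. This is the Fermat curve of degree $p+1$. It is connected and contains $M$ and $\varsigma_hM$.

\emph{Distinct orbits.} Suppose that $gZ_\omega=Z_{\omega'}$ with $g\in J^1$. Since $J^1=(\cB\cap J^1)P_\omega$, we may take $g\in\cB\cap J^1$. Then $g$ preserves types. The type is $\omega$ on a dense open subset of $Z_\omega$, and $\omega'$ on one of $Z_{\omega'}$. Hence $\omega=\omega'$.
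\end{proof}

\section{Mass formula and the main theorem}\label{sec:mass}

\subsection{Mass formula for parahoric subgroups at $p$}
\subsubsection{}
Put $\varepsilon=2^{-n}$ for odd $n$ and $\varepsilon=(-1)^{n/2}2^{1-n-w}$ for even $n$. Recall that $\kappa_\ell=1$ for odd $n$, and that $\kappa_\ell$ is given by \eqref{eq:kappa} for even $n$. Set
\begin{equation}\label{eq:C}
\mathcal C=[\G(\widehat\Z^p):\K^p(N)]\cdot\varepsilon\cdot\prod_{j=1}^nL(1-j,\chi^j)\cdot\prod_{\ell\mid d_E}\kappa_\ell.
\end{equation}

The derived group of $I$ is simply connected, so $I$ has the same Tamagawa number as the torus $I/I^{\rm der}$ (\cite[\S5]{Ko84}, \cite{Ko88}). This torus is $\mathrm{Res}_{E/\Q}\mathbb G_m$ for odd $n$ and $\U_1\times\mathbb G_m$ for even $n$ \cite[\S7]{Ko92}. Thus $\Tam(I)=1$ for odd $n$ and $\Tam(I)=2$ for even $n$.

\begin{prop}\label{mass}
For every parahoric subgroup $P\subset J^1$ we have $h(P)=\mathcal C\,\lambda(P)$.
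\end{prop}
\begin{proof}
The character $\Sim$ generates the rational characters of $I$. By the product formula, the Tamagawa measure of $I$ is built from the measures of \S\ref{measure} on the groups $I^1(\Q_v)$, the measure $dt/t$ on $\R_{>0}$, and the measures on $\Q_\ell^\times$ that give $\Z_\ell^\times$ volume one. The convergence factors amount to reading $\prod_\ell(1-\chi(\ell)/\ell)^{-1}$ as $L(1,\chi)$.

Let $\K'=O_{E_p}^\times P\,\G(\widehat\Z^p)$, so that $\K'\cap I^1(\A_f)=P\prod_{\ell\ne p}\U(\Lambda_\ell)$. Let $i=[\widehat\Z^\times:\Sim\K']$. At an unramified prime every unit is the similitude factor of a scalar. So \eqref{eq:sim} gives $i=2^w$ for odd $n$ and $i=1$ for even $n$. At level $N$ all stabilizers in $I(\Q)$ are trivial by \S\ref{unif}. Therefore
\[
\Tam(I)=\frac{h(P)}{[\G(\widehat\Z^p):\K^p(N)]}\cdot\frac1i\cdot\vol\U(n)\cdot\vol P\cdot\prod_{\ell\ne p}\vol\U(\Lambda_\ell).
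\]
Inserting \eqref{eq:inf}, Lemma~\ref{unram} and Proposition~\ref{ram}, we find
\[
\frac{h(P)}{[\G(\widehat\Z^p):\K^p(N)]\,\lambda(P)}
=\Bigl(i\Tam(I)\prod_{\ell\mid d_E}\gamma_\ell\Bigr)
\Bigl(|d_E|^{\frac{n(n+1)}4}\prod_{j=1}^n\frac{(j-1)!}{(2\pi)^j}L(j,\chi^j)\Bigr).
\]
By Lemma~\ref{prob}, the first bracket is $1$ for odd $n$ and $2^{1-w}|d_E|^{-n/2}\prod\kappa_\ell$ for even $n$. The functional equation reads
\[
\frac{(j-1)!}{(2\pi)^j}L(j,\chi^j)=\frac{(-1)^{\lfloor j/2\rfloor}}2f_j^{1/2-j}L(1-j,\chi^j),
\]
where $f_j=|d_E|$ for odd $j$ and $f_j=1$ for even $j$. So the second bracket is $2^{-n}\prod_jL(1-j,\chi^j)$ for odd $n$, and $(-1)^{n/2}|d_E|^{n/2}$ times this expression for even $n$. The product of the brackets is $\varepsilon\prod_jL(1-j,\chi^j)\prod_\ell\kappa_\ell$ in both cases.
\end{proof}

\subsection{Main theorem and examples}

\begin{thm}[Terakado--Yu]\label{main}
Let $\Lambda$ be a unimodular Hermitian $O_E$-lattice of any signature $(r,s)$, let $p>2$ be unramified in $E$, and let $N\ge3$ be prime to $p$. With $\mathcal C$ as in \eqref{eq:C},
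\[
|\Irr(\M_\K^\bas)|=\mathcal C\cdot\lambda_p^\bas\cdot\rho^\bas,\qquad|\M_\K^e(k)|=\mathcal C\cdot\lambda_p^e.
\]
If $p$ is split and $m=\gcd(r,s)$, then
\[
\lambda_p^\bas=\lambda_p^e=\frac{\prod_{j=1}^n(p^j-1)}{\prod_{j=1}^m(p^{jn/m}-1)},\qquad\rho^\bas=1.
\]
If $p$ is inert, then
\[
\lambda_p^e=\frac{\prod_{j=1}^n(p^j-(-1)^j)}{\prod_{j=1}^r(p^j-(-1)^j)\prod_{j=1}^s(p^j-(-1)^j)},
\]
and
\begin{align*}
\lambda_p^\bas&=1,&\rho^\bas&=\binom{\lfloor n/2\rfloor}{\lfloor r/2\rfloor}&&\text{if $rs$ is even};\\
\lambda_p^\bas&=\frac{p^n-1}{p+1},&\rho^\bas&=\binom{n/2-1}{(r-1)/2}&&\text{if $rs$ is odd}.
\end{align*}
In particular, the two numbers agree if $p$ is split, if $rs=0$, or if $n$ is even and $\min(r,s)=1$.
\end{thm}
\begin{proof}
By Propositions~\ref{reduce} and~\ref{mass}, the two numbers are $\mathcal C\sum_Z\lambda(P_Z)$ and $\mathcal C\lambda(P^e)$. The reductive quotient of $P^e$ is given in \S\S\ref{min:inert}--\ref{min:split}, and \eqref{eq:lambda} yields $\lambda(P^e)=\lambda_p^e$. For split $p$ there is one orbit of components, with stabilizer $P^e$, by Proposition~\ref{split}. For inert $p$, Proposition~\ref{inert} and \eqref{eq:Omega} give $\rho^\bas$ orbits, and \eqref{eq:Pbar} gives $\lambda(P_\omega)=\lambda_p^\bas$ for each of them. The last assertion is read off from the formulas.
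\end{proof}

\begin{eg}
Let $E=\Q(\sqrt{-1})$, and let $\Lambda=O_E^2$ carry the standard definite form. Then $\mathcal C/[\G(\widehat\Z^p):\K^p(N)]=(-\frac14)\cdot\frac12\cdot(-\frac1{12})\cdot3=\frac1{32}$, which is the inverse of $|\mathrm{Aut}(\Lambda)|$.
\end{eg}

\begin{eg}
Let $(r,s)=(2,2)$ and let $p$ be inert. The words are $1001$ and $0110$. For the first, $M_\omega/\cL$ has length one, and for the second, $\cL^\vee/M_\omega$ has length one. In both cases $QM_\omega=\mathbb P^3$ and $Z_\omega=Y(Q)$ is the Fermat surface of degree $p+1$, in agreement with \cite{HP}.
\end{eg}

\begin{thebibliography}{99}
\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem{Cho} S. Cho, \emph{Group schemes and local densities of ramified hermitian lattices in residue characteristic 2}, Parts I and II, arXiv:1210.7894 and arXiv:1806.00726.
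\bibitem{dJO} A. J. de Jong and F. Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000).
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem{Ek} T. Ekedahl, \emph{On supersingular curves and abelian varieties}, Math. Scand. 60 (1987).
\bibitem{FHI} M. Fox, B. Howard and N. Imai, \emph{Rapoport--Zink spaces of type $\GU(2,n-2)$}, arXiv:2308.03816.
\bibitem{GHY} W. T. Gan, J. Hanke and J.-K. Yu, \emph{On an exact mass formula of Shimura}, Duke Math. J. 107 (2001).
\bibitem{GY} W. T. Gan and J.-K. Yu, \emph{Group schemes and local densities}, Duke Math. J. 105 (2000).
\bibitem{HV} P. Hamacher and E. Viehmann, \emph{Irreducible components of minuscule affine Deligne--Lusztig varieties}, Algebra Number Theory 12 (2018).
\bibitem{HZZ} X. He, R. Zhou and Y. Zhu, \emph{Stabilizers of irreducible components of affine Deligne--Lusztig varieties}, arXiv:2109.02594.
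\bibitem{HP} B. Howard and G. Pappas, \emph{On the supersingular locus of the $\GU(2,2)$ Shimura variety}, Algebra Number Theory 8 (2014).
\bibitem{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).
\bibitem{Ko84} R. Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. 51 (1984).
\bibitem{Ko88} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988).
\bibitem{Ko92} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).
\bibitem{Kov} V. Kovaleva, \emph{On the distribution of equivalence classes of random symmetric $p$-adic matrices}, arXiv:2008.10732.
\bibitem{Mac} J. MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly 76 (1969).
\bibitem{Nie1} S. Nie, \emph{Semi-modules and irreducible components of affine Deligne--Lusztig varieties}, arXiv:1802.04579.
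\bibitem{Nie2} S. Nie, \emph{Irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. 10 (2022).
\bibitem{Oo01} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.
\bibitem{Oo05} F. Oort, \emph{Minimal $p$-divisible groups}, Ann. of Math. 161 (2005).
\bibitem{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton, 1996.
\bibitem{TY} Y. Terakado and C.-F. Yu, \emph{Mass formulas and the basic locus of unitary Shimura varieties}, arXiv:2210.04054.
\bibitem{Ti} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979).
\bibitem{Vi} E. Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. 17 (2008).
\bibitem{VW} E. Viehmann and T. Wedhorn, \emph{Ekedahl--Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. 356 (2013).
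\bibitem{Vo} I. Vollaard, \emph{The supersingular locus of the Shimura variety for $\GU(1,s)$}, Canad. J. Math. 62 (2010).
\bibitem{VoW} I. Vollaard and T. Wedhorn, \emph{The supersingular locus of the Shimura variety of $\GU(1,n-1)$ II}, Invent. Math. 184 (2011).
\bibitem{XZ} L. Xiao and X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.
\bibitem{Yu} C.-F. Yu, \emph{The supersingular loci and mass formulas on Siegel modular varieties}, Doc. Math. 11 (2006).
\bibitem{ZZ} R. Zhou and Y. Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. 8 (2020).
\bibitem{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
\end{thebibliography}

\end{document}
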